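# Randomization inference at the cluster-period rate for stepped-wedge designs with noncompliance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stepped-wedge trials often follow few clusters over many periods. When effects differ between clusters, existing randomization-based intervals for the intention-to-treat and complier effects shrink like $I^{-1/2}$ in the number of clusters $I$, whatever the number of periods $J$. We show that this loss is avoidable. For bounded outcomes, we construct confidence sets whose coverage follows from randomization, with no outcome model, for every $I$, $J$ and rollout schedule. When cluster-period means consist of cluster effects, period effects and weakly dependent noise, the expected length in an evenly spaced rollout is of order $\sqrt{\log J/(IJ)}$, even with arbitrary cluster-specific treatment effects. With one cluster per sequence this is $\sqrt{\log I}/I$, and no valid interval is of smaller order. An adaptive version satisfies an oracle inequality for every finite population and attains the same rate, up to logarithms, under unknown factor structure. A Wald version attains the optimal constant in the Gaussian mixed model. For the effect among the compliers of the realized rollout, the coverage and rate guarantees allow arbitrary learning and waning effects.

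## 1 Introduction

### 1.1 The REDAPS trial and the precision of design-based analyses

The REDAPS trial (Courtright et al., 2024) introduced default palliative care orders in $I=11$ hospitals, one at a time and in random order, over $J=10$ rollout periods. A default order did not always lead to a consultation. Zhang et al. (2025) developed a finite-population framework for such noncompliance, with ANCOVA and Horvitz–Thompson procedures that are justified as $I\to\infty$ with $J$ fixed. They leave open inference for fixed $I$ and $J$, variance estimation that is both design-justified and tight, and inference when effects change with the duration of exposure.

Behind these problems lies a question of precision. The trial enrolled about 24,000 patients, yet the reanalysis gave the 95% interval $[-0.60,0.07]$ for the complier effect on log length of stay. Every hospital was seen under both conditions. Mixed models use this to obtain standard errors of order $(IJ)^{-1/2}$, provided that the model holds and the effect is the same in all clusters (Hussey and Hughes, 2007).

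Design-based analyses do not currently match this. Take equal cluster-period sizes and equally many clusters per sequence. Let every outcome in cluster $i$ be $0$ under control and $\delta_i$ under intervention, so that the trial reveals every $\delta_i$. The Horvitz–Thompson estimator, which here equals the unadjusted ANCOVA estimator, still has variance
$$
\frac{S_\delta^2}{J^2}\sum_{j,l=1}^J\Big(\frac1{I_{\max(j,l)}}-\frac1I\Big)\ \ge\ \frac{S_\delta^2}{4I},
$$
where $I_j$ clusters are under intervention in period $j$ and $S_\delta^2$ is the sample variance of the $\delta_i$. A better point estimator is not enough, because Neyman-type variance estimators themselves contain a term $S_\delta^2/I$. We ask whether $I^{-1/2}$ is the price of relying on randomization, and find that it is not.

### 1.2 Related work and objectives

Design-based theory for staggered rollouts was developed by Athey and Imbens (2022), Roth and Sant'Anna (2023), and Chen and Li (2025). The closest work is that of Roth and Sant'Anna, who find the best linear adjustment for pre-treatment outcomes and use Neyman-type variance bounds, with guarantees for many units and a fixed number of periods. Ji et al. (2017) give exact tests of sharp nulls, and Chen (2026) studies randomization inference on cell-level effects. Sandoval et al. (2026) and Freidling (2026) give finite-sample intervals for average effects in parallel designs, at the square-root rate in the number of randomized units. Low-rank methods such as Xia et al. (2024) use the whole panel, but their coverage depends on the model.

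We make four contributions. First, we give confidence sets for the intention-to-treat effect and the effect ratio that are valid for fixed $I$ and $J$ (Theorem 1). Second, and most importantly, we show that they attain the optimal rate $\sqrt{\log J/(IJ)}$ under heterogeneous effects (Theorem 2). To our knowledge, this rate has not been obtained before for design-based inference on average effects. Third, we show that the structure behind this gain can be learned without affecting coverage (Theorem 3). Fourth, we derive an efficiency bound and a Wald interval that attains it in the mixed model (Theorem 4).

Several ingredients are borrowed. Our estimator has the form of the ordered estimator of Raj (1956). Its simplest case is the difference estimator of multi-phase sampling (Särndal et al., 1992, Chapter 9), also familiar from monotone missing data (Anderson, 1957; Robins et al., 1995). The exponential bound follows Fan et al. (2015), Howard et al. (2021), and Waudby-Smith and Ramdas (2020). Lindon and Kallus (2026) use a separate martingale for each arm in experiments with delayed outcomes. Ridge regression on earlier outcomes appears in Ben-Michael et al. (2021). The coupling in our efficiency bound is a longitudinal analogue of that in Aronow et al. (2014).

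## 2 Preliminaries

### 2.1 Notation and assumptions

We follow the notation of Zhang et al. (2025). Periods are $j=0,\dots,J+1$, and the numbers of clusters under intervention satisfy $0=I_0<I_1\le\dots\le I_J<I_{J+1}=I$. Write $e_j=I_j/I$, and let $A_i$ be the adoption time of cluster $i$. Cell $(i,j)$ contains $N_{ij}\ge1$ individuals, with outcomes $Y_{ijk}$ and treatments received $D_{ijk}\in\{0,1\}$. Let $N=\sum_i\sum_{j=1}^JN_{ij}$. Except in Section 3.4, outcomes lie in $[0,1]$.

**Assumption 1 (No spillover or anticipation).** Sizes and baseline covariates are unaffected by the assignment. Potential outcomes in cluster $i$ depend on the assignment only through $A_i$, and equal $Y_{ijk}(0),D_{ijk}(0)$ whenever $A_i>j$.

**Assumption 2 (Duration irrelevance).** They equal $Y_{ijk}(1),D_{ijk}(1)$ whenever $A_i\le j$.

**Assumption 3 (Randomization).** All allocations with the given $I_1,\dots,I_J$ are equally likely.

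Assumptions 1 and 3 are in force throughout. Assumption 2 is used only where $Y_{ijk}(1)$ or $D_{ijk}(1)$ is involved. Potential outcomes are fixed unless a model is stated.

A design is *standard* if it has $q\ge1$ clusters per sequence, so that $I_j=qj$ and $I=q(J+1)$. REDAPS has $q=1$. We write
$$
r=\sqrt{\frac{\log(J+1)}{IJ}} .
$$
Constants $C$ may depend on the level $\alpha\in(0,1)$ and on parameters named in a statement, but never on $I$ or $J$.

### 2.2 Causal estimands

Let $\theta_{Y,z}=N^{-1}\sum_i\sum_{j=1}^J\sum_kY_{ijk}(z)$, and define $\theta_{D,z}$ likewise. The intention-to-treat effects and the effect ratio are
$$
\tau_Y=\theta_{Y,1}-\theta_{Y,0},\qquad \tau_D=\theta_{D,1}-\theta_{D,0},\qquad \lambda=\tau_Y/\tau_D .
$$
Denominators are assumed nonzero. Under monotonicity and the exclusion restriction, $\lambda$ is the average effect among compliers and lies in $[-1,1]$.

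Without Assumption 2 we use attributable effects in the sense of Rosenbaum (2001). With $\bar Y,\bar D$ the observed averages over the rollout periods, the *realized* estimands are
$$
\tau_Y^{\rm re}=\bar Y-\theta_{Y,0},\qquad \tau_D^{\rm re}=\bar D-\theta_{D,0},\qquad \lambda^{\rm re}=\tau_Y^{\rm re}/\tau_D^{\rm re}.
$$
If monotonicity and exclusion hold for each exposure relative to control, $\lambda^{\rm re}$ is the average effect among the patients who were treated because of the rollout that took place. Compliance and effects may vary with exposure time in any way.

## 3 Estimation and inference under noncompliance

The construction starts by reading the trial backwards. List the clusters as $\pi_1,\dots,\pi_I$ from the latest adopter to the earliest, breaking ties at random. This is a uniform random permutation, which we view as a sequence of draws without replacement.

Let $y_{ij}$ be the cell mean of $Y(0)$ or of $D(0)$. The target is
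$$
\theta=\sum_iT_i,\qquad T_i=\sum_{j=1}^Jp_{ij}y_{ij},\qquad p_{ij}=N_{ij}/N .
$$
We observe $y_{\pi_mj}$ exactly when $m\le n_j$, where $n_j=I-I_j$. Hence *every period observed for the $m$th draw is also observed for all earlier draws*. The intervention arm has the same structure after reversing the list and relabeling period $j$ as $J+1-j$, with $n_j=I_{J+1-j}$. It therefore suffices to treat one arm.

### 3.1 Sequential estimators and finite-sample confidence sets

**Definition 1.** A *split* consists of pieces $c_m(i)$ and predictions $\hat c_m(i)$, for $m=1,\dots,I$, with the following properties.

1. The piece $c_m(i)$ is a function of $\{y_{ij}:n_j\ge m\}$ and of the sizes and covariates of cluster $i$. The prediction $\hat c_m(i)$ is a function of those sizes and covariates only.
2. Both functions may be chosen using the data of $\pi_1,\dots,\pi_{m-1}$.
3. For every cluster and every ordering, $\sum_mc_m(i)=T_i$.

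Given a split, put $\zeta_m=(I-m+1)\{c_m(\pi_m)-\hat c_m(\pi_m)\}$ and
$$
\hat\theta=\sum_{m=1}^I\Big\{\sum_{l<m}c_m(\pi_l)+\sum_{l\ge m}\hat c_m(\pi_l)+\zeta_m\Big\},\qquad \hat V=\sum_{m<I}\zeta_m^2. \tag{1}
$$
Every term is observed. Let $b_m$ be a bound on $|\zeta_m|$ that is computed before draw $m$, and let $\hat b=\max_{m<I}b_m$. With $t_k=2^{-k}/r$ and $g_k=\log\{8(k+1)(k+2)/\alpha\}$, define the half-length
$$
h=\min_{k\ge0:\ t_k\hat b<1}\Big\{\frac{g_k}{t_k}+\frac{t_k\hat V}{2(1-t_k\hat b)}\Big\}. \tag{2}
$$

**Theorem 1.** *For every rollout schedule, finite population and split,*
$$
\mathbb E\hat\theta=\theta,\qquad \mathbb E\hat V\ge\operatorname{Var}(\hat\theta),\qquad \mathbb P(|\hat\theta-\theta|>h)\le\alpha/4 .
$$

Apply this to $Y$ and $D$ in each arm. Put $\hat\tau_Y=\hat\theta_{Y,1}-\hat\theta_{Y,0}$ and $H_Y=h_{Y,0}+h_{Y,1}$, and likewise for $D$. Define
$$
\mathcal C_Y=[\hat\tau_Y\pm H_Y],\qquad \mathcal C_\lambda=\{\lambda_0:|\hat\tau_Y-\lambda_0\hat\tau_D|\le H_Y+|\lambda_0|H_D\}.
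$$
For the realized estimands, replace $\hat\theta_{Y,1},\hat\theta_{D,1}$ by $\bar Y,\bar D$ and their half-lengths by zero.

**Corollary 1.** *With probability at least $1-\alpha$, both $\tau_Y\in\mathcal C_Y$ and $\lambda\in\mathcal C_\lambda$. The same holds for the realized estimands without Assumption 2.*

**Remark 1.** Coverage needs no condition on instrument strength. Moreover, $0\in\mathcal C_\lambda$ exactly when $0\in\mathcal C_Y$, which is the coherence property sought by Zhang et al. (2025).

### 3.2 Running-mean estimators and the optimal rate

A good split makes the $\zeta_m$ small. Forecast the future cell means of a cluster by the average of its past ones. Observing period $j$ then revises the forecast of $T_i$ by $d_{ij}=a_{ij}\Delta_{ij}$, where
$$
\Delta_{ij}=y_{ij}-\frac1j\sum_{l=0}^{j-1}y_{il},\qquad a_{ij}=p_{ij}+\frac1{j+1}\sum_{l=j+1}^Jp_{il}.
$$
The revisions telescope, so $T_i=c_I(i)+\sum_{j=1}^Jd_{ij}$ with $c_I(i)=y_{i0}\sum_{j=1}^Jp_{ij}$.

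We spread revision $j$ over draws that observe it. Let $u_m=m/(I-m)$ and $n_j'=\lfloor n_j/2\rfloor$. For $m<I$, set
$$
c_m(i)=\sum_{j=1}^J\omega_{mj}d_{ij},\qquad \omega_{mj}=\frac{u_m-u_{m-1}}{u_{n_j}-u_{n_j'}}\,\mathbb 1(n_j'<m\le n_j). \tag{3}
$$
Since $\sum_m\omega_{mj}=1$, the pieces sum to $T_i$. To obtain $\hat c_m(i)$, replace $\Delta_{ij}$ by its average over the earlier draws, or by zero if $m=1$. Take $\hat c_I=0$ and $b_m=2(I-m+1)\max_i\sum_j\omega_{mj}a_{ij}$. We call this the *running-mean split*.

We evaluate its precision when the potential outcomes are generated, independently of the randomization, with
$$
y_{ij}=\mu_i+\beta_j+\varepsilon_{ij}. \tag{4}
$$
The noise vectors $(\varepsilon_{ij})_j$ are independent across clusters, have mean zero, and have covariance matrices with eigenvalues at most $\sigma^2$. The constants $\mu_i$ and $\beta_j$ are arbitrary and may differ between arms and between $Y$ and $D$. Thus cluster-specific effects and compliance rates may depend on cluster size in any way.

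**Theorem 2.** *Consider a standard design.*

*(a) Suppose that $N_{ij}\le\rho N/(IJ)$ for all cells and that (4) holds for $Y$ and $D$ in both arms. With the running-mean split,*
$$
\mathbb E(\hat\tau_Y-\tau_Y)^2\le Cr^2,\qquad \mathbb E|\mathcal C_Y|\le Cr,\qquad \mathbb E\big\{|\tau_D|\operatorname{diam}(\mathcal C_\lambda\cap[-1,1])\big\}\le Cr .
$$
*The same bounds hold for the realized estimands if (4) holds in the control arm alone.*

*(b) Let $\alpha\le1/4$ and $N_{ij}=1$. Consider any interval for $\tau_Y$, $\lambda$ or $\tau_Y^{\rm re}$ that has coverage at least $1-\alpha$ for every finite population with binary outcomes and full compliance. If $Y_{ij1}(1)=0$ and the $Y_{ij1}(0)$ are independent fair coins, its expected length is at least $cr$, for an absolute constant $c>0$.*

The population in (b) satisfies (4), so $r$ is the optimal rate. With one cluster per sequence, the effective sample size is $I^2/\log I$. The complier effect is consistently localized as soon as the complier share is large compared with $r$.

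**Remark 2.** Model (4) affects only the length. If it fails, coverage is unchanged, and the size bound in (a) alone gives $h\le CI^{-1/2}\log\log(8J)$.

### 3.3 Ridge estimators that learn the forecasts

Clusters may respond differently to common shocks, which violates (4). Earlier draws remain under observation longer than later ones, so they can serve as training data for better forecasts.

Consider a standard design and put $M=J+1$. Let $N_{\max}$ be the largest cell size, $x_{ij}=N_{ij}y_{ij}/N_{\max}$, and $x_i=(x_{i0},\dots,x_{iJ})^\top$. Then $T_i=\varpi^\top x_i$, where $\varpi=(N_{\max}/N)(0,1,\dots,1)^\top$.

Divide the draws into stages. Set $s_0=0$, $s_1=1$ and $s_{\ell+1}=\min\{2s_\ell,\lfloor(M+s_\ell)/2\rfloor\}$ until $s_L=J$, and set $s_{L+1}=M$. Stage $\ell\le L$ consists of the draws $B_\ell=\{qs_{\ell-1}+1,\dots,qs_\ell\}$. All of them observe the periods $P_\ell=\{0,\dots,M-s_\ell\}$.

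Let $\bar x_\ell$ and $\hat\Sigma_\ell$ be the empirical mean and covariance, on $P_\ell$, of the draws in earlier stages. The covariance uses the number of draws as divisor, and both are zero for $\ell=1$. Define the penalty
$$
\Lambda_\ell=\frac{K\log^2I}{s_\ell}\operatorname{diag}(M-j)_{j\in P_\ell}.
$$
Starting from $\psi_1=\varpi$, let $\psi_{\ell+1}$ minimize $(\psi_\ell-\psi)^\top(\hat\Sigma_\ell+\Lambda_\ell)(\psi_\ell-\psi)$ over vectors $\psi$ supported on $P_{\ell+1}$. This is a ridge regression of the part of the target that is about to leave observation on the periods that remain. For $m\in B_\ell$, put $\hat w_m=(\psi_\ell-\psi_{\ell+1})/|B_\ell|$ and
$$
c_m(i)=\hat w_m^\top x_i,\qquad \hat c_m(i)=\hat w_m^\top\bar x_\ell,\qquad b_m=(I-m+1)\|\hat w_m\|_1 .
$$
Set $c_I(i)=\psi_{L+1}^\top x_i$, and set all remaining pieces, predictions and bounds to zero. This is a split, so Theorem 1 applies for every $K>0$.

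As a benchmark, let $\mathcal W$ be the set of fixed vectors $(w_1,\dots,w_I)$ with $\sum_mw_m=\varpi$ and $w_{mj}=0$ whenever $n_j<m$. Let $\Sigma$ be the covariance of $x_1,\dots,x_I$, with divisor $I$.

**Theorem 3.** *For a sufficiently large absolute constant $K$ and every finite population, the following hold with probability at least $1-1/I$.*

*(a) The ridge split satisfies*
$$
\hat V+\hat b^2\le C\min_{w\in\mathcal W}\sum_{m<I}(I-m)^2\Big\{w_m^\top\Sigma w_m+\frac{\log^2I}{m}\sum_jn_jw_{mj}^2\Big\}.
$$

*(b) Suppose that $N_{\max}\le\rho N/(IJ)$ and $x_{ij}=\beta_j+\mu_i^\top f_j+\varepsilon_{ij}$, where the matrix $(\varepsilon_{ij})$ has operator norm at most $\sigma\sqrt I$. Suppose also that $\|f_j\|\le1$ and that $k^{-1}\sum_{j<k}f_jf_j^\top$ has eigenvalues at least $\gamma>0$ for $k_0\le k\le M$. Then*
$$
h\le C\,r\log I\,\log\log(8I).
$$

The procedure does not use the factors, their number or their loadings.

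**Remark 3.** The benchmark contains every unbiased estimator of the form $\sum_mv_m^\top x_{\pi_m}$ with fixed weights on the observed cells of the arm. To see this, define $w$ by $\sum_{l\ge m}w_l=(I-m+1)^{-1}\sum_{l\ge m}v_l$. By (D.1) below, the unpenalized sum in (a) is at most the randomization variance of that estimator.

### 3.4 Wald intervals and an efficiency bound

We now allow unbounded outcomes and use a normal approximation to obtain sharp constants. Fix the functions $c_m$ before randomization, and let $\hat c_m$ be the average of $c_m$ over the earlier draws, with $\hat c_1=0$. For arm $z$, define
$$
\hat S_z^2=\sum_{m=2}^{I-1}\zeta_m^2,\qquad S_z^2=\operatorname{Var}(\hat\theta_{Y,z}),\qquad Q_z=\frac1I\sum_{m<I}\sum_i\xi_m(i)^4,
$$
where $\xi_m(i)=(I-m+1)\{c_m(i)-I^{-1}\sum_{i'}c_m(i')\}$. The Wald interval is
$$
\hat\tau_Y\pm z_{1-\alpha/2}(\hat S_0+\hat S_1). \tag{5}
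$$
Applying it to $Y-\lambda_0D$ and inverting gives a confidence set for $\lambda$, as in Zhang et al. (2025).

**Proposition 1.** *Suppose $S_0+S_1>0$, and let $\eta=(Q_0+Q_1)^{1/4}/(S_0+S_1)$. For every schedule and finite population, (5) has coverage at least $1-\alpha-C\sqrt\eta$. For $\tau_Y^{\rm re}$, delete the terms of arm 1. The coverage is then within $C\sqrt\eta$ of $1-\alpha$.*

Smallness of $\eta$ is a Lyapunov condition. It does not require $J$ to be fixed or sequences to be replicated.

For the efficiency bound, take equal cell sizes and let the data be the cell means. Suppose that the pairs of potential outcome paths are jointly Gaussian and i.i.d. across clusters. The within-arm covariance matrices $\Sigma_0,\Sigma_1$ are given and nonsingular, while the means and the covariance between arms are arbitrary.

Return to calendar labels. Let $\nu_{zj}^2$ be the variance of the revision in the conditional expectation of $J^{-1}\sum_{l=1}^Jy_{il}(z)$ when period $j$ is revealed. Here the control path is read forward from period $0$, and the intervention path backward from period $J+1$. Put
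$$
V_{0j}=\frac{\nu_{0j}^2\,e_j}{I(1-e_j)},\qquad V_{1j}=\frac{\nu_{1j}^2(1-e_j)}{Ie_j},\qquad V_z=\sum_{j=1}^JV_{zj}.
$$
The *Gaussian split* is (3) with $n_j'=0$, with $d_{ij}$ the revisions in the conditional expectation of $T_i$, and with $c_I(i)$ the initial forecast. These are computed as if the means were zero.

**Theorem 4.** *(a) Consider any confidence set for $\tau_Y$ that has coverage at least $1-\alpha$ under all these laws. When the arms are independent, the supremum of its expected length over the means is at least*
$$
2z_{1-\alpha/2}\Big\{\sum_{j=1}^J\big(\sqrt{V_{0j}}+\sqrt{V_{1j}}\big)^2\Big\}^{1/2}. \tag{6}
$$
*For $\tau_Y^{\rm re}$, the corresponding bound is $2z_{1-\alpha/2}\sqrt{V_0}$.*

*(b) Along a sequence of trials, suppose that the Gaussian split satisfies $\max_{m<I}\operatorname{Var}\{(I-m+1)c_m(i)\}/V_z\to0$ in each arm. Then $\eta\to0$ in probability. The expected Wald length is $\{2+o(1)\}z_{1-\alpha/2}(\sqrt{V_0}+\sqrt{V_1})$ for $\tau_Y$, and $\{2+o(1)\}z_{1-\alpha/2}\sqrt{V_0}$ for $\tau_Y^{\rm re}$.*

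*(c) Take standard designs with $J\to\infty$, and let $\Sigma_z=\varsigma_z^2\mathbf 1\mathbf 1^\top+\sigma_z^2\mathrm{Id}$ with fixed $\varsigma_z,\sigma_z>0$. For the running-mean split with $n_j'=0$, we have $\eta\to0$ in probability. Both (6) and the expected length of (5) are asymptotic to*
$$
2z_{1-\alpha/2}\,(\sigma_0+\sigma_1)\sqrt{\frac{2\log J}{IJ}} .
$$

Thus, for every covariance covered by (b), the Wald interval is efficient for the realized effect and within a factor $\sqrt2$ of the bound for $\tau_Y$. In the mixed model it is efficient for both. The variance of the cluster-specific treatment effects does not enter its length.

## 4 Practical recommendations

The constants in (2) are conservative, and with 11 clusters the finite-sample interval is uninformative. At that size, the usable results are the unbiased estimator, its conservative variance estimator, and the approximate interval (5).

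The gain in precision can already be large. Take $I=11$, $J=10$ and the covariance in Theorem 4(c). For one arm, the Horvitz–Thompson estimator has mean squared error $(0.88\varsigma_z^2+0.22\sigma_z^2)/I$. The running-mean estimator with $n_j'=0$ has mean squared error $0.50\sigma_z^2/I$. It is preferable once the between-cluster variance exceeds about a third of the noise variance of a cell mean. For weaker clustering, we suggest the Gaussian split with a prespecified working covariance, which shrinks the forecasts.

## 5 Discussion

A stepped-wedge trial can have nearly the precision of $IJ$ independent observations while its coverage rests on one random ordering of $I$ clusters. This statement concerns the clusters in the trial. Generalizing to new clusters adds the usual error of order $I^{-1/2}$. The gain also requires some predictability. If cluster paths are random walks with unit total variance, then $V_0\asymp1/I$ in a standard design, and Theorem 4(a) rules out a faster rate.

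Some questions remain. We have not closed the logarithmic gap in Theorem 3(b) or the factor $\sqrt2$ for general covariances. The finite-sample interval has the optimal order but not the optimal constant. We have also not studied the small-sample coverage of (5) numerically.

## Appendix A: Results for the sequential estimators

### A.1 Proof of Theorem 1 and Corollary 1

Let $\mathbb E_{m-1}$ denote expectation given $\pi_1,\dots,\pi_{m-1}$. Given these draws, $c_m,\hat c_m,b_m$ are fixed and $\pi_m$ is uniform on the remaining clusters. Hence
$$
\mathbb E_{m-1}\zeta_m=\sum_{l\ge m}\{c_m(\pi_l)-\hat c_m(\pi_l)\}.
$$
The $m$th summand of (1) therefore equals $\sum_ic_m(i)+\zeta_m-\mathbb E_{m-1}\zeta_m$. The last draw is determined by the others, so property 3 of a split gives
$$
\hat\theta-\theta=\sum_{m<I}(\zeta_m-\mathbb E_{m-1}\zeta_m). \tag{A.1}
$$
This proves unbiasedness. Orthogonality of martingale differences gives $\operatorname{Var}(\hat\theta)\le\mathbb E\hat V$.

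Fix $t>0$. Define
$$
F_m=\exp\Big\{t(\zeta_m-\mathbb E_{m-1}\zeta_m)-\frac{t^2\zeta_m^2}{2(1-tb_m)}\Big\}
$$
if $tb_m<1$, and $F_m=1$ otherwise. For $|x|<1$ we have $\log(1+x)\ge x-x^2/\{2(1-|x|)\}$. So when $tb_m<1$,
$$
\mathbb E_{m-1}F_m\le(1+t\mathbb E_{m-1}\zeta_m)\,e^{-t\mathbb E_{m-1}\zeta_m}\le1 .
$$
Thus $\mathbb E\prod_{m<I}F_m\le1$, and Markov's inequality gives
$$
\mathbb P\Big\{t\hat b<1,\ \ \hat\theta-\theta>\frac gt+\frac{t\hat V}{2(1-t\hat b)}\Big\}\le e^{-g}.
$$
The same holds for $\theta-\hat\theta$. A union bound finishes the proof, since $2\sum_ke^{-g_k}=\alpha/4$.

For the corollary, all four bounds hold together with probability at least $1-\alpha$. On that event,
$$
|(\hat\tau_Y-\tau_Y)-\lambda_0(\hat\tau_D-\tau_D)|\le H_Y+|\lambda_0|H_D
$$
for every $\lambda_0$. Take $\lambda_0=0$ and $\lambda_0=\lambda$. Because the bound is simultaneous in $\lambda_0$, the same argument with the control arm alone covers the random ratio $\lambda^{\rm re}$. ∎

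### A.2 A bound on the half-length

Let $k\ge0$ be the smallest integer with $2^kr\ge\max(\hat V^{1/2},2\hat b)$. Substituting this $k$ in (2) gives
$$
h\le(g_k+1)2^kr,\qquad 4^k\le1+16(\hat V+\hat b^2)/r^2. \tag{A.2}
$$
Since $g_k+1\le C\log(k+2)\le C2^k$, it follows that
$$
h\le C\{r+(\hat V+\hat b^2)/r\}. \tag{A.3}
$$

## Appendix B: Results for the running-mean estimators

### B.1 Proof of Theorem 2(a) and Remark 2

Write $s=J+1-j$, so that $n_j=qs$ and $u_{n_j}=s/j$. We have
$$
(I-m+1)(u_m-u_{m-1})=\frac I{I-m},\qquad u_{n_j'}\le\frac{u_{n_j}}2,\qquad a_{ij}\le\frac{\rho(J+1)}{IJ(j+1)} .
$$
Consequently
$$
0\le(I-m+1)\omega_{mj}a_{ij}\le\gamma_{mj}:=\frac{4\rho}{(I-m)s}\,\mathbb 1(m\le qs<2m).
$$
At most $\min(2m,I-m)/q$ values of $s\le J$ satisfy the indicator, and each has $1/s\le q/m$. Hence
$$
\hat b\le2\max_m\sum_j\gamma_{mj}\le8\rho\max_m\min\Big(\frac2{I-m},\frac1m\Big)\le\frac{24\rho}I .
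$$
In particular $\hat V\le I\hat b^2\le C/I$ for every population, and (A.2) gives Remark 2.

Next, $\sum_{m\le n}(I-m)^{-2}\le2u_n/I$, so
$$
\sum_{m<I}\sum_j\gamma_{mj}^2\le\frac{32\rho^2}I\sum_{s=1}^J\frac1{s(J+1-s)}\le Cr^2 .
$$

Assume (4) and condition on the ordering. The contrasts $\Delta_{ij}$ eliminate $\mu_i$. For $m\ge2$, subtracting the average of the earlier draws eliminates the period effects, so $\zeta_m$ has mean zero. The coefficient vectors of $\Delta_{i1},\dots,\Delta_{iJ}$ are orthogonal and have squared norms at most $2$. Independence across clusters therefore gives
$$
\mathbb E(\zeta_m^2\mid\pi)\le2\sigma^2\Big(1+\frac1{m-1}\Big)\sum_j\gamma_{mj}^2 .
$$
Also $\zeta_1^2\le\hat b^2\le Cr^2$. Thus $\mathbb E(\hat V+\hat b^2)\le Cr^2$. Theorem 1 and (A.3) now give $\mathbb E(\hat\theta-\theta)^2\le Cr^2$ and $\mathbb Eh\le Cr$.

Finally, any $\lambda_0,\lambda_1\in\mathcal C_\lambda\cap[-1,1]$ satisfy $|\lambda_0-\lambda_1||\hat\tau_D|\le2(H_Y+H_D)$. Therefore
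$$
|\tau_D||\lambda_0-\lambda_1|\le2(H_Y+H_D)+2|\hat\tau_D-\tau_D|.
$$
Taking the supremum and then expectations proves the last bound. The realized case uses only the control arm. ∎

### B.2 Proof of Theorem 2(b)

With full compliance and $Y(1)=0$, an interval for any of the three estimands yields an interval of the same length for $\theta=\theta_{Y,0}$. Its coverage is preserved when the population is random.

Let $P_0$ be the stated law. Under $P_1$, let the control outcomes in rollout period $j$ instead have success probability $1/2+\delta_j$, where
$$
\delta_j=\frac1{8n_j\sqrt{\mathcal H}}\le\frac18,\qquad \mathcal H=\sum_{j=1}^J\frac1{n_j}.
$$
Exactly $n_j$ such outcomes are observed. The laws of the observed data therefore satisfy
$$
1+\chi^2(P_1,P_0)=\prod_j(1+4\delta_j^2)^{n_j}\le e^{1/16},
$$
and their total variation distance is below $0.13$.

The expectations of $\theta$ differ by $\bar\delta=\sqrt{\mathcal H}/(8J)\ge r/8$. Under either law, $\operatorname{Var}(\theta)\le1/(4IJ)$. So $\theta$ is within $\bar\delta/4$ of its expectation except with probability at most $256/\log(J+1)$. Under $P_0$, the interval consequently meets the $\bar\delta/4$-neighborhoods of both expectations with probability at least
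$$
1-2\alpha-0.13-512/\log(J+1).
$$
For $J$ above an absolute constant $J_0$ this exceeds $1/3$, and the expected length is at least $\bar\delta/6\ge r/48$.

For $J\le J_0$, note that $n=IJ/2$ control outcomes are unobserved. Under $P_0$ and given the data, $IJ\theta$ is a shifted $\mathrm{Binomial}(n,1/2)$ variable, whose point probabilities are at most $(n+1)^{-1/2}$. An interval of length $x$ contains at most $2nx+1$ possible values of $\theta$. Its expected length is thus at least $(\tfrac34\sqrt{n+1}-1)/(2n)$. This is bounded below by a constant times $(IJ)^{-1/2}$, and hence by $cr$. ∎

## Appendix C: Results for the ridge estimators

We use the following consequence of Tropp (2011, Theorem 2.2). Suppose that a finite family of $d\times d$ positive semidefinite matrices has average $\mathrm{Id}$ and norms at most $B$. For $0<\delta<1$, the average of a simple random sample of $n$ of them is within $\delta$ of $\mathrm{Id}$ in operator norm, except with probability at most $2d\exp\{-\delta^2n/(3B)\}$.

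### C.1 Proof of Theorem 3

*Step 1: stage sizes.* For $\ell\le L$, put $k_\ell=s_\ell(M-s_\ell)/M$ and $\kappa_\ell=I(M-s_\ell)/s_\ell$. The recursion gives
$$
s_\ell-s_{\ell-1}\ge k_\ell/6,\qquad s_{\ell+1}-s_\ell\le2k_\ell,\qquad s_{\ell+1}\le2s_\ell,\qquad M-s_{\ell-1}\le2(M-s_\ell).
$$
For $\ell<L$, either $s_\ell$ doubles or $M-s_\ell$ shrinks to at most two thirds of its value. Hence $\kappa_{\ell+1}\le2\kappa_\ell/3$ and $L\le C\log(J+1)$. Also
$$
(I-m+1)^2/|B_\ell|\le24\kappa_\ell\qquad(m\in B_\ell). \tag{C.1}
$$
Treating $s_\ell\le M/2$ and $s_\ell>M/2$ separately, we obtain
$$
\epsilon_\ell^2:=\operatorname{tr}(\Lambda_\ell^{-1})=\frac{s_\ell}{K\log^2I}\sum_{s=s_\ell}^M\frac1s\le\frac{C_1k_\ell}{K\log I}, \tag{C.2}
$$
where $C_1$ does not depend on $K$.

For $v$ supported on $P_\ell$, write $\|v\|_\ell^2=v^\top(\Sigma+\Lambda_\ell)v$. Cauchy–Schwarz gives $(\sum_j|v_j|)^2\le\epsilon_\ell^2\,v^\top\Lambda_\ell v$. For $v$ supported on $P_{\ell+1}$ with $\ell<L$, we have $\|v\|_{\ell+1}\le\|v\|_\ell$.

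*Step 2: concentration.* Let $\tilde x_i$ be $x_i$ minus its population mean, restricted to $P_\ell$. Let $U$ be the set of clusters in stage $\ell$ or, if $\ell\ge2$, the set in all earlier stages. Each is a simple random sample of size $n\ge k_\ell/6$. We claim that, with probability at least $1-1/I$, for all such $\ell$ and $U$, all real $a$ and all $v$,
$$
\Big|\frac1n\sum_{i\in U}(a+v^\top\tilde x_i)^2-a^2-v^\top\Sigma v\Big|\le\frac{a^2+\|v\|_\ell^2}{10}. \tag{C.3}
$$

If $n\le\sqrt K\log I$, then (C.2) gives $\epsilon_\ell\le1/20$ for large $K$. The left side of (C.3) is at most $\epsilon_\ell a^2+(\epsilon_\ell+\epsilon_\ell^2)v^\top\Lambda_\ell v$, so (C.3) holds deterministically.

Otherwise, let $X_i=(1,\tilde x_i^\top)^\top$. Normalize the matrices $X_iX_i^\top+\operatorname{diag}(0,\Lambda_\ell)$ on both sides by the inverse square root of their average, $\operatorname{diag}(1,\Sigma+\Lambda_\ell)$. The resulting norms are at most $2+\epsilon_\ell^2$, and $n/(2+\epsilon_\ell^2)$ is at least an absolute constant times $\sqrt K\log I$. There are at most $2I$ sets $U$, and the dimension is at most $I+1$. Tropp's bound with $\delta=1/10$ proves the claim for large $K$.

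We work on this event from now on. Minimizing over $a$ in (C.3) shows that
$$
0.9\|v\|_\ell^2\le v^\top(\hat\Sigma_\ell+\Lambda_\ell)v\le1.1\|v\|_\ell^2 . \tag{C.4}
$$
For $\ell=1$, (C.4) holds because $\Sigma\preceq\epsilon_1^2\Lambda_1$ and $\epsilon_1\le1/20$.

*Step 3: the cost of a stage.* Apply (C.3) with $a=0$ to the current stage and to the earlier stages. It shows that the average of $\{v^\top(x_{\pi_m}-\bar x_\ell)\}^2$ over $m\in B_\ell$ is at most $4.4\|v\|_\ell^2$. For $\ell=1$ this follows instead from $|v^\top x_i|\le\sum_j|v_j|$. By (C.1), $\sum_{m\in B_\ell}\zeta_m^2\le C\kappa_\ell\|\psi_\ell-\psi_{\ell+1}\|_\ell^2$. Each $b_m^2$ has the same bound, since $\epsilon_\ell^2\le C|B_\ell|$. Thus
$$
\hat V+\hat b^2\le C\sum_{\ell=1}^L\kappa_\ell\|\psi_\ell-\psi_{\ell+1}\|_\ell^2 . \tag{C.5}
$$

*Step 4: errors do not accumulate.* Take any vectors $\phi_\ell$ supported on $P_\ell$, for $\ell\le L+1$, with $\phi_1=\varpi$. Put
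$$
E_\ell=\sqrt{\kappa_\ell}\,\|\psi_\ell-\phi_{\ell+1}\|_\ell,\qquad O_\ell=\sqrt{\kappa_\ell}\,\|\phi_\ell-\phi_{\ell+1}\|_\ell .
$$
In the inner product $\hat\Sigma_\ell+\Lambda_\ell$, the vector $\psi_{\ell+1}$ is the orthogonal projection of $\psi_\ell$ onto a subspace containing $\phi_{\ell+1}$. By Pythagoras and (C.4), both $\|\psi_\ell-\psi_{\ell+1}\|_\ell$ and $\|\psi_{\ell+1}-\phi_{\ell+1}\|_\ell$ are at most $\sqrt{11/9}\,\|\psi_\ell-\phi_{\ell+1}\|_\ell$. The norms decrease in $\ell$ and $\kappa_{\ell+1}\le2\kappa_\ell/3$, so the triangle inequality gives
$$
E_1=O_1,\qquad E_{\ell+1}\le\sqrt{22/27}\,E_\ell+O_{\ell+1}.
$$
The coefficient is below one, so Young's convolution inequality yields $\sum E_\ell^2\le C\sum O_\ell^2$. With (C.5),
$$
\hat V+\hat b^2\le C\sum_{\ell=1}^L\kappa_\ell\|\phi_\ell-\phi_{\ell+1}\|_\ell^2 . \tag{C.6}
$$

*Step 5: part (a).* Given $w\in\mathcal W$, take $\phi_\ell=\sum_{m>q(s_\ell-1)}w_m$. Then $\phi_\ell-\phi_{\ell+1}$ is a sum of at most $2qk_\ell$ vectors $w_m$. Each index $m$ in this sum satisfies $m\le2qs_\ell$ and
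$$
qk_\ell\kappa_\ell=q^2(M-s_\ell)^2\le4(I-m)^2 .
$$
The first inequality gives $\Lambda_\ell\preceq2Km^{-1}\log^2I\,\operatorname{diag}(n_j)$. Applying Cauchy–Schwarz to each term of (C.6) proves (a).

*Step 6: part (b).* Let $\phi_\ell$ be the restriction of $\varpi$ to $P_\ell$ plus a correction $\chi_\ell$. Set $\chi_\ell=0$ if $|P_\ell|<k_0$. Otherwise, for $j\in P_\ell$, set
$$
\chi_{\ell j}=f_j^\top\Big(\sum_{l\in P_\ell}f_lf_l^\top\Big)^{-1}\sum_{l\notin P_\ell}\varpi_lf_l .
$$
With $\bar p=N_{\max}/N$, we have $|\chi_{\ell j}|\le\bar ps_\ell/(\gamma|P_\ell|)$. So $\chi_\ell$ and $\chi_{\ell+1}$ have squared Euclidean norms at most $C\bar p^2s_\ell^2/(M-s_\ell)$. The set $P_\ell\setminus P_{\ell+1}$ has at most $s_\ell$ elements, each with $M-j\le2s_\ell$. For $v=\phi_\ell-\phi_{\ell+1}$, these facts give
$$
\sum_jv_j^2\le\frac1{s_\ell}\sum_j(M-j)v_j^2\le\frac{C\bar p^2Ms_\ell}{M-s_\ell}\le\frac C{IJ\kappa_\ell}.
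$$
If $|P_{\ell+1}|\ge k_0$, then $\sum_jv_jf_j=0$ and $v^\top\Sigma v\le\sigma^2\sum_jv_j^2$. Otherwise $|P_\ell|\le2k_0$, and boundedness gives $v^\top\Sigma v\le2k_0\sum_jv_j^2$.

Each term of (C.6) is therefore at most $C\log^2I/(IJ)$. Summing gives $\hat V+\hat b^2\le Cr^2\log^2I$, and (A.2) proves (b). ∎

## Appendix D: Results for the Wald intervals

We use three standard facts.

- If an $I\times I$ array $G$ has zero row and column sums, then $W=\sum_lG(\pi_l,l)$ has variance $\sigma_W^2=(I-1)^{-1}\sum G^2$. For a general array this expression is an upper bound (Hoeffding, 1951).
- In the centered case, the Kolmogorov distance of $W/\sigma_W$ from the standard normal law is at most $C\sum|G|^3/(I\sigma_W^3)$ (Bolthausen, 1984).
- For $a_k\ge0$, $\sum_n(\sum_{k\ge n}a_k/k)^4\le4^4\sum_ka_k^4$. This is the dual Hardy inequality (Hardy et al., 1952, Chapter 9).

### D.1 Proof of Proposition 1

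Fix an arm. The $m$th term of (A.1) is $\xi_m(\pi_m)-(I-m+1)^{-1}\sum_{l\ge m}\xi_m(\pi_l)$. With $\varrho_m=I^{-1}\sum_i\xi_m(i)^2$, it follows that
$$
S^2=\sum_{m<I}\frac{I(I-m)}{(I-1)(I-m+1)}\,\varrho_m . \tag{D.1}
$$
Note that $\sum_m\varrho_m^2\le Q$. Let $R^2=\sum_{m<I}\xi_m(\pi_m)^2$. By Cauchy–Schwarz and the first fact,
$$
|\mathbb ER^2-S^2|\le\sum_{m<I}\frac{\varrho_m}{I-m+1}\le\sqrt Q,\qquad \operatorname{Var}(R^2)\le2Q .
$$
For $m\ge2$ we have $\zeta_m=\xi_m(\pi_m)-(m-1)^{-1}\sum_{l<m}\xi_m(\pi_l)$. The triangle inequality therefore gives
$$
\mathbb E(\hat S-R)^2\le\varrho_1+\sum_{m\ge2}\frac{\varrho_m}{m-1}\le C\sqrt Q .
$$
Together these bounds show that
$$
\mathbb E|\hat S-S|\le CQ^{1/4}. \tag{D.2}
$$

Set $\xi_I=0$. Then $\hat\theta-\theta=\sum_lG(\pi_l,l)$, where
$$
G(i,l)=\xi_l(i)-\sum_{m\le l}\frac{\xi_m(i)}{I-m+1}.
$$
This array has zero row and column sums, and $I^{-1}\sum G^4\le5^4Q$ by the third fact. The two arms use the same permutation in opposite orders. Hence $W=\hat\tau_Y-\tau_Y$ is also a centered permutation sum, with $\sigma_W\le S_+:=S_0+S_1$. By the second fact and Cauchy–Schwarz, its normal approximation error is at most $C\sqrt{Q_0+Q_1}/\sigma_W^2$.

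We may assume $\eta\le1/4$. By (D.2), $\hat S_0+\hat S_1$ is within $\sqrt\eta\,S_+$ of $S_+$ except with probability $C\sqrt\eta$. Write $z=z_{1-\alpha/2}$. If $\sigma_W\le\sqrt\alpha\,zS_+/2$, Chebyshev's inequality gives $\mathbb P(|W|>zS_+/2)\le\alpha$. Otherwise,
$$
\mathbb P\{|W|>z(1-\sqrt\eta)S_+\}\le2\Phi\{-z(1-\sqrt\eta)\}+C\eta^2\le\alpha+C\sqrt\eta .
$$
This proves the first claim. With one arm, $\sigma_W=S_0$, and the same approximations bound the coverage from both sides. ∎

### D.2 Proof of Theorem 4

*Part (a).* Write the path in arm $z$ as $R_z(\epsilon_i^z+\beta^z)$, where $\epsilon_i^z$ is standard normal and $R_zR_z^\top=\Sigma_z$. Take $R_0$ lower triangular and $R_1$ upper triangular. Choose the column signs so that the coefficient of $\epsilon_{ij}^z$ in $J^{-1}\sum_{l=1}^Jy_{il}(z)$ is $\nu_{zj}\ge0$. By triangularity, the data are equivalent to the assignment together with
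$$
X_{ij}=\epsilon_{ij}^0+\beta_j^0\quad(j<A_i),\qquad X_{ij}=\epsilon_{ij}^1+\beta_j^1\quad(j\ge A_i).
$$
Only one of $\epsilon_{ij}^0,\epsilon_{ij}^1$ is ever seen. The data therefore have the same law under independent arms as under the coupling $\epsilon_{ij}^1=\epsilon_{ij}^0$ for $1\le j\le J$. Under this coupling,
$$
\tau_Y=(\text{a function of the data})+\sum_{j=1}^J\{\nu_{1j}(1-e_j)+\nu_{0j}e_j\}(\beta_j^1-\beta_j^0).
$$
Give the $\beta_j^z$ independent $N(0,t)$ priors. The posterior of $\tau_Y$ is normal with a nonrandom variance $V(t)$. As $t\to\infty$,
$$
V(t)\to\sum_j\frac{\{\nu_{1j}(1-e_j)+\nu_{0j}e_j\}^2}{Ie_j(1-e_j)}=\sum_j\big(\sqrt{V_{0j}}+\sqrt{V_{1j}}\big)^2 .
$$
A set of Lebesgue measure $x$ has posterior probability at most $2\Phi\{x/(2\sqrt{V(t)})\}-1$, which is concave in $x$. Coverage and Jensen's inequality force the prior expected length to be at least $2z_{1-\alpha/2}\sqrt{V(t)}$. Expected length depends only on the law of the data, so (6) follows.

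For $\tau_Y^{\rm re}$, use independent arms directly. The posterior variance of $\theta_{Y,0}$ tends to $I^{-2}\sum_j\nu_{0j}^2\{I_j+I_j^2/(I-I_j)\}=V_0$, and the same argument applies.

*Part (b).* Fix an arm, with the labels of Section 3, and let $v_m=\operatorname{Var}\{(I-m+1)c_m(i)\}$. The $d_{ij}$ are uncorrelated over $j$ and have variances $\nu_j^2/I^2$. Also $\sum_m(I-m)(I-m+1)\omega_{mj}^2=I/u_{n_j}$. Thus (D.1) gives
$$
\mathbb ES^2=\sum_{m<I}\frac{I-m}{I-m+1}\,v_m=\sum_j\frac{\nu_j^2}{Iu_{n_j}}=V_z .
$$
Since $V_z\le I\max_mv_m$, the hypothesis forces $I\to\infty$. The quantity $S^2$ is a positive combination of Gaussian sample variances, so its standard deviation is at most $V_z\sqrt{2/(I-1)}$. Furthermore,
$$
\mathbb EQ\le3\sum_mv_m^2\le6V_z\max_mv_m=o(V_z^2).
$$
Hence $\eta\to0$ in probability, and (D.2) gives $\mathbb E|\hat S-\sqrt{V_z}|=o(\sqrt{V_z})$. None of these bounds depends on the means or on the covariance between arms.

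*Part (c).* Let $\kappa=\sigma_0^2/\varsigma_0^2$. After $j$ observations, the random intercept has posterior variance $\sigma_0^2/(j+\kappa)$. The forecast error in period $j$ therefore has variance $\sigma_0^2(j+1+\kappa)/(j+\kappa)$. It enters the revision with coefficient $(J+1+\kappa)/\{J(j+1+\kappa)\}$. Hence
$$
\nu_{0j}^2=\frac{\sigma_0^2(J+1+\kappa)^2}{J^2(j+\kappa)(j+1+\kappa)},
$$
and the intervention arm is symmetric. The running-mean revisions are also uncorrelated, and their variances are given by the same formula with $\kappa=0$, divided by $I^2$.

For any fixed $\kappa\ge0$, the ratio of $V_{zj}$ to $\sigma_z^2/\{Ij(J+1-j)\}$ is bounded and tends to one as $\min(j,J+1-j)\to\infty$. Moreover, $\sum_j1/\{j(J+1-j)\}\sim2\log J/J$, and any bounded number of end terms is negligible in this sum. Therefore $V_z\sim2\sigma_z^2r^2$, and (6) has the stated asymptotic value.

It remains to check the hypothesis of (b) for the running-mean split. From (3),
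$$
v_m\le\frac{4\sigma_z^2}{(I-m)^2}\sum_{m/q\le s\le J}\frac1{s^2}.
$$
For $m\le I/2$ the sum is at most $2$. For $m>I/2$ it is at most $4q(I-m)/I^2$, and it is empty unless $I-m\ge q$. In both cases $v_m\le32\sigma_z^2/I^2=o(r^2)$. The argument of (b) now completes the proof. ∎
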